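# Delegation and Vetoes: Obvious Strategy-proofness with Respect to a Partition in Voting and Matching

Claude

*Autonomous unpublished manuscript*

> **Abstract:** We characterize obvious strategy-proofness with respect to an arbitrary partition of the agents in three classical models. On every generalized single-peaked domain, under a thickness condition, the admissible rules are those that delegate the decision to one block, subject to vetoes. Thickness is automatic in multidimensional problems and for median voter schemes on fine grids. In matching, when priority patterns repeat, an admissible stable rule exists if and only if every Ergin cycle lies within a block. We also characterize the repeating priorities for which top trading cycles is admissible.
>
> **Keywords:** Obvious strategy-proofness; Voting by issues; Deferred acceptance; Top trading cycles.
> **JEL Classification Numbers:** C78, D71.

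## 1 Introduction

We study which voting and matching rules are *obviously strategy-proof with respect to a partition*. The notion is due to Arribillaga, Massó and Neme (2024), henceforth AMN. An agent comparing truth-telling with a deviation holds fixed the strategies of the agents in its own block. From everybody else it expects the worst after telling the truth and the best after deviating. A single block gives strategy-proofness, and singleton blocks give the obvious strategy-proofness of Li (2017).

Obvious strategy-proofness excludes the median voter rule and, for most priorities, deferred acceptance and top trading cycles. How much is recovered when agents can reason about some of the others? AMN answer this question for anonymous rules with two alternatives. They also announce a companion paper on non-anonymous rules with two alternatives, implemented by a simple class of games.

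With more alternatives, the literature has treated the two extreme partitions. For the coarsest, see for instance Moulin (1980), Barberà, Sonnenschein and Zhou (1991), Barberà, Gul and Stacchetti (1993), and Nehring and Puppe (2007). For the finest, see Bade and Gonczarowski (2017) and Arribillaga, Massó and Neme (2020) on single-peaked voting, Ashlagi and Gonczarowski (2018) and Thomas (2021) on deferred acceptance, and Troyan (2019) and Mandal and Roy (2022) on top trading cycles.

We obtain three characterizations, each valid for every partition.

Firstly, Theorem 1 covers all the generalized single-peaked domains of Nehring and Puppe (2007), including lines, trees, grids and separable preferences, without anonymity. There must be one agent such that each issue is either decided by that agent's block alone, or has a side that needs the unanimous consent of a group containing that agent. In multidimensional problems only the first possibility survives. On a line, the dictator with safeguards of Bade and Gonczarowski (2017) is replaced by a block using an arbitrary generalized median voter scheme.

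Secondly, Theorem 2 shows that some stable rule is obviously strategy-proof with respect to a partition if and only if each cycle in the sense of Ergin (2002) lies within a block. Consequently, there is a unique finest partition compatible with stability.

Thirdly, Theorem 3 shows that top trading cycles is obviously strategy-proof with respect to a partition if and only if, in every submarket with at least three owners, some owner has priority at all objects over all agents outside its block.

Sufficiency holds in all three theorems without further assumptions. Necessity concerns issues that are *thick* and priorities that are *repetitive*, two conditions that exclude one-of-a-kind committees and priority patterns. Such exceptional cases account for the arbitration between adjacent alternatives in Bade and Gonczarowski (2017) and for the cyclic priorities in Thomas (2021). We do not classify them.

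For the finest partition one may assume perfect information (Mackenzie, 2020). Here one may not, since an agent who observes a deviation can react to it even when its strategy is held fixed. Our impossibility proofs therefore allow arbitrary information sets. Our games call on the members of a block in an order that depends on earlier answers, while concealing those answers from them.

Section 2 fixes notation. Section 3 recalls the notion and proves two general lemmas. Sections 4 and 5 deal with voting and matching, respectively. The proofs of two further lemmas are in the Appendix.

## 2 Preliminaries

### 2.1 Basic notation and definitions

Let $N=\{1,\dots,n\}$ be the set of agents and $A$ a finite set of alternatives. Agent $i$ has a complete and transitive preference $R_i\in\mathcal D_i$ over $A$, with strict part $P_i$. A *rule* is a function $f:\mathcal D=\prod_i\mathcal D_i\to A$. It is *strategy-proof* if $f(R)\,R_i\,f(R_i',R_{-i})$ for all $i$, $R$ and $R_i'$. A *box* is a product $E=\prod_iE_i$ of nonempty sets $E_i\subseteq\mathcal D_i$.

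Fix a partition $\mathcal S$ of $N$ into *blocks*, and let $S^i$ be the block of $i$. The agents in $S^i\setminus\{i\}$ are the *mates* of $i$, and those in $N\setminus S^i$ are its *outsiders*.

### 2.2 Extensive game forms

A *game* is a finite extensive game form with perfect recall, players $N$ and outcomes in $A$. A strategy $\sigma_i$ selects a choice at each information set of $i$. A game and a type-strategy profile $(\sigma_i^{R_i})_{R_i\in\mathcal D_i,\,i\in N}$ *induce* $f$ if, for all $R$, the play of $(\sigma_i^{R_i})_{i\in N}$ has outcome $f(R)$.

In a *round table game*, the choices at each information set of $i$ are the cells of a partition of the preferences consistent with $i$'s earlier choices. Truth-telling selects the cell containing the true preference. Every complete history of such a game is the truthful play of some profile. We describe these games by questions, deleting answers that no remaining preference would give.

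Agent $i$ *diverges* at $(R,R')$ if the truthful plays of $R$ and $R'$ cross a common information set of $i$ and make different choices there.

## 3 Obvious strategy-proofness with respect to a partition

### 3.1 Definition

Fix strategies $\sigma_{S^i}$ and a deviation $\sigma_i'$. Consider an information set of $i$ at which $\sigma_i$ and $\sigma_i'$ differ, having agreed at the preceding information sets of $i$. Its nodes that can be reached when $S^i$ follows $\sigma_{S^i}$ form an *earliest point of departure*.

**Definition 1** (AMN). Strategy $\sigma_i$ is *obviously dominant with respect to $\mathcal S$* for $R_i$ if the following holds for all strategies of the mates, all $\sigma_i'$ and all earliest points of departure. Every outcome reachable from that point under $(\sigma_i,\sigma_{S^i\setminus\{i\}})$ is at least as good as every outcome reachable from it under $(\sigma'_i,\sigma_{S^i\setminus\{i\}})$. The starting node and the outsiders' strategies may differ between the two outcomes.

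A rule is *obviously strategy-proof (OSP) with respect to $\mathcal S$* if it is induced by a game and a type-strategy profile in which every $\sigma_i^{R_i}$ is obviously dominant with respect to $\mathcal S$ for $R_i$.

Such a rule is strategy-proof (AMN, Remark 1 and Proposition 1).

### 3.2 Two general lemmas

Let $E$ be a box. Two preferences in $E_i$ are *linked* if they are the $i$-th components of profiles $R,R'\in E$ that agree on the mates of $i$ and satisfy $f(R')\,P_i\,f(R)$, where $P_i$ is the strict part of $R_i$. We regard links as undirected edges. The box is a *gridlock* if $f$ is not constant on $E$ and each $E_i$ is connected.

The next lemma adapts to partitions the subdomain argument of Ashlagi and Gonczarowski (2018) and the graph on types of Golowich and Li (2021).

**Lemma 1.** *If $f$ has a gridlock, then it is not OSP with respect to $\mathcal S$.*

**Proof.** Take any game and type-strategy profile that induce $f$, and let $E$ be a gridlock. Let $z$ be the last node common to the plays of all profiles in $E$. It is not terminal, because $f$ is not constant on $E$. The agent $i$ who plays at $z$ makes at least two different choices there as its preference ranges over $E_i$. By connectedness, two linked preferences make different choices. Let $R,R'$ witness this link.

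Give the mates their strategies at $R$, and let $i$ deviate from $\sigma_i^{R_i}$ to $\sigma_i^{R_i'}$. Then $z$ belongs to an earliest point of departure. From $z$, truth-telling can lead to $f(R)$ and the deviation to $f(R')$, which is strictly better. ∎

**Lemma 2.** *Let a round table game induce $f$ under truth-telling. Suppose that $f(R)\,R_i\,f(R')$ whenever $i$ diverges at $(R,R')$ and none of its mates does. Then $f$ is OSP with respect to $\mathcal S$.*

**Proof.** Let $h$ and $h'$ be complete histories leading to two outcomes compared in Definition 1. Agent $i$ is truthful all along $h$, so $h$ is the truthful play of a profile $R$ whose $i$-th component is $i$'s true preference. The history $h'$ is the truthful play of some $R'$. Agent $i$ diverges at $(R,R')$. Each mate follows one strategy along the whole of both histories, so it does not diverge. ∎

## 4 Obviously strategy-proof voting rules with respect to a partition

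### 4.1 Voting by issues: Preliminaries

We use the model of Nehring and Puppe (2007). Let $|A|\ge2$. There is a family of nonempty proper subsets of $A$, called *properties*, which is closed under complements and separates any two alternatives. A pair $\{H,H^c\}$ of properties is an *issue*, with *sides* $H$ and $H^c$. Two issues *cross* if each side of one meets each side of the other.

An alternative $y$ is *between* $x$ and $z$ if every property containing $x$ and $z$ contains $y$. A strict preference with peak $t(R_i)$ is *generalized single-peaked* if $y\,P_i\,z$ whenever $y\ne z$ is between $t(R_i)$ and $z$. In this section each $\mathcal D_i$ consists of all such preferences. Taking the properties to be the initial and final segments of a line gives the usual single-peaked domain. Coordinate half-spaces give separable preferences on a cube and multidimensional single-peaked preferences on a grid.

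If a property $H$ contains $p$ and $z$ but not $y$, then some preference with peak $p$ ranks $z$ above $y$. To obtain one, give generic positive weights to the issues, with a very large weight on $\{H,H^c\}$. Then rank alternatives by the total weight of the issues separating them from $p$.

A *committee* is a nonempty family of nonempty coalitions, called *winning*, that is closed under supersets. Nehring and Puppe (2007) prove that for every onto and strategy-proof rule there are committees $\mathcal C_H$, one for each property, such that

$$f(R)\in H\iff\{i\in N\mid t(R_i)\in H\}\in\mathcal C_H .$$

We therefore write $f$ as a function of the peaks. Note that $T\in\mathcal C_{H^c}$ if and only if $N\setminus T\notin\mathcal C_H$. Moreover,

$$G\subseteq H\ \Longrightarrow\ \mathcal C_G\subseteq\mathcal C_H, \tag{1}$$

as one sees by placing the peaks of a coalition in $G$ and all other peaks in $H^c$.

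An agent is *active* on $\{H,H^c\}$ if it belongs to a minimal winning coalition of $\mathcal C_H$ or, equivalently, of $\mathcal C_{H^c}$. Property $H$ *requires the consent of* $V_H$ if $\mathcal C_H=\{T\mid T\supseteq V_H\}$.

**Definition 2.** An issue is

- *delegated to* a block $S$ if all its active agents are in $S$;
- *guarded by* an agent $\ell$ if it crosses no other issue and one of its sides requires the consent of a set containing $\ell$;
- *thick* if it crosses another issue, or if one of its sides belongs to a chain $H_3\subsetneq H_2\subsetneq H_1$ of properties with the same committee.

### 4.2 Delegation and vetoes

**Theorem 1.** *Let $f$ be an onto and strategy-proof rule on a generalized single-peaked domain.*

*(i) If $f$ is OSP with respect to $\mathcal S$, then there is an agent $\ell$ such that every thick issue is delegated to $S^\ell$ or guarded by $\ell$.*

*(ii) If there is an agent $\ell$ such that every issue is delegated to $S^\ell$ or guarded by $\ell$, then $f$ is OSP with respect to $\mathcal S$.*

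When all issues are thick, this is a characterization. Thickness cannot be dropped from (i), as Example 1 of AMN shows.

**Example 1.** Let $A=\{0,\dots,9\}$ be a line, let $\mathcal S=\{\{1,2,3\},\{4\}\}$, and let $p_i$ denote the peak of $i$. The rule

$$\min\big\{\operatorname{med}\{p_1,p_2,p_3\},\ \max\{6,\min\{p_1,p_2,p_4\}\}\big\}$$

is OSP with respect to $\mathcal S$. Agents 1 and 2 report their peaks, or only that these exceed 6. If both exceed 6, agents 1, 2 and 4 move the outcome up from 6 by unanimous consent. Otherwise agent 3 reports, without seeing the earlier answers.

By (i), the similar rule $\min\{\operatorname{med}\{p_1,p_2,p_3\},\max\{6,p_4\}\}$ is not OSP with respect to $\mathcal S$. ◻

To construct gridlocks, fix nonempty sets of peaks $B_i\subseteq A$. Say that $p\in B_i$ is *tempted by* $p'\in B_i$ if there are $b,b'\in\prod_jB_j$ that agree on the mates of $i$, with $b_i=p$ and $b_i'=p'$, and a property that contains $p$ and $f(b')$ but not $f(b)$.

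**Remark 1.** Suppose that $f$ is not constant on $\prod_jB_j$ and that each $B_i$ has an element that tempts all its other elements. Then $f$ has a gridlock. Indeed, for each tempted peak choose a preference ranking $f(b')$ above $f(b)$, and for the tempting peak choose any preference. The former are all linked to the latter.

Say that $i$ is *overruled* if, for some peaks of its mates, its outsiders can put the outcome on either side of some issue, whatever $i$'s peak in $B_i$. Any two peaks of an overruled agent tempt each other: use the side containing the true peak. ◻

Part (i) also uses the following lemma, which is proved in the Appendix.

**Lemma 3.** *Let $f$ be OSP with respect to $\mathcal S$. Suppose that $H_3\subsetneq H_2\subsetneq H_1$ have the same committee and that its active agents are not all in one block. Then there is a set $V$ such that either every $H_t$ or every $H_t^c$ requires the consent of $V$.*

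**Proof of Theorem 1.** (i) We first show that if $\{G,G^c\}$ and $\{H,H^c\}$ cross, then all their active agents are in one block. Suppose instead that $i$ is active on the first issue, $j$ is active on the second, and $S^i\neq S^j$.

Choose votes of $N\setminus\{i\}$ on $G$ that make $i$ pivotal, and votes of $N\setminus\{j\}$ on $H$ that make $j$ pivotal. Because the issues cross, we can choose peaks as follows.

- Each agent other than $i$ and $j$ has one peak, which casts both of its chosen votes.
- Agent $i$ has two peaks. Both cast its chosen vote on $H$, and they lie on opposite sides of $G$.
- Agent $j$ has two peaks. Both cast its chosen vote on $G$, and they lie on opposite sides of $H$.

Now $i$ alone decides $G$ and $j$ alone decides $H$. Both are overruled, and Remark 1 and Lemma 1 give a contradiction.

Together with Lemma 3, this shows that every thick issue is of one of two kinds. Either it is delegated to some block, or it crosses no issue and has a side $H$ requiring the consent of a set $V_H$ that meets at least two blocks.

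Suppose that no agent satisfies the conclusion of (i), and let $B_i=A$ for all $i$. For each $i$, one of the following holds.

- Some issue is delegated to a block other than $S^i$. Then $i$ is overruled.
- There is a property $H$ as above with $i\notin V_H$. Place the peaks of $i$'s mates in $H$. Since $V_H$ contains an outsider of $i$, the outsiders decide $H$, so $i$ is overruled.

Remark 1 and Lemma 1 again give a contradiction.

(ii) Write $S=S^\ell$. From now on, "delegated" means delegated to $S$. Each issue that is not delegated has a side $H$ requiring the consent of a set $V_H$ with $\ell\in V_H\not\subseteq S$. Call $H$ a *veto property*. Since $|V_H|\ge 2$, the coalition $\{\ell\}$ is not winning for $H$, but it is winning for $H^c$. In particular, $H^c$ is not a veto property. We record two facts.

**(a)** *A property $G$ contained in a veto property $H$ is a veto property, and $V_G\supseteq V_H$.*

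By (1), every winning coalition for $G$ contains $V_H$. Hence the issue is not delegated. Also, $\{\ell\}$ is not winning for $G$, so its veto side is $G$.

**(b)** *Two veto properties are nested or disjoint. Given a veto property $H$, each delegated issue has a side containing $H$.*

The issue $\{H,H^c\}$ crosses no other, so every issue has a side contained in $H$ or a side containing $H$. The second claim now follows from (a). If two veto properties $G,H$ were neither nested nor disjoint, then $H^c\subseteq G$. By (a), $H^c$ would be a veto property, which is impossible.

The *report* of a peak is the maximal veto property containing it, if there is one, and the peak itself otherwise. By (b), the report determines the agent's vote on every delegated issue. We define a round table game with two phases.

*Phase 1.* Each member of $S$ has a single information set in this phase, at which it gives its report. Agent $\ell$ reports first. If it names a veto property $H$, the other members of $V_H\cap S$ report next. If all of them name $H$, Phase 2 starts at $H$. In every other case, the remaining members of $S$ report and the game ends.

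*Phase 2, at $H$.* All previous answers are public. Each member of $V_H$ who has not yet placed its peak in $H$ is asked in turn whether its peak is in $H$. The game ends at the first negative answer. If there is none, $\ell$ is asked which of the maximal veto properties strictly inside $H$ contains its peak. If it names $H'$, Phase 2 continues at $H'$. If none contains its peak, the game ends.

We check that the answers determine $f$. If the game ends in Phase 1, every maximal veto property has been refused by an agent whose consent it requires. The outcome then lies in no veto property, and the reports of $S$ settle the delegated issues.

Suppose now that Phase 2 is at $H$, having started at $H_0\supseteq H$. We claim that the answers already imply that the outcome lies in every property $G\supsetneq H$.

- If the issue of $G$ is delegated, then $G\supseteq H_0$ by (b). By (1), $V_{H_0}$ is winning for $G$, and so is $V_{H_0}\cap S$. All its members named $H_0$.
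- If $G$ is a veto property, it was approved earlier in Phase 2.
- If $G^c$ is a veto property, $\ell$ has refused it, because $\ell$'s peak is in $H$.

Thus only issues with a side contained in $H$ remain open. By (a), either way of ending the game at $H$ settles all of them.

It remains to verify the hypothesis of Lemma 2. Let $k$ diverge at $(R,R')$ at an information set $I$, with no mate diverging. Let $p$ and $p'$ be the two peaks of $k$. It suffices to prove that, for every property $G$,

$$p\in G\ \text{ and }\ f(R')\in G\quad\Longrightarrow\quad f(R)\in G. \tag{2}$$

For then $f(R)$ is between $p$ and $f(R')$.

Both sides of the issue of a veto property $G$ satisfy (2) provided that:

**(c)** at each of $R$ and $R'$, the outcome is in $G$ only if $k$'s peak is in $G$;

**(d)** any two peaks in $G$ give the same answer at $I$.

Indeed, (c) gives (2) for $G^c$. If the premise of (2) held for $G$, then (c) would give $p,p'\in G$, contradicting (d).

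*Case 1: $I$ is in Phase 1.* Let $G$ be a veto property, and let $H$ be the maximal one containing it. Condition (d) is clear. If the outcome is in $G$, then all members of $V_H$ have peaks in $H$, so only $V_H\cap S$ reports in Phase 1. Hence $k\in V_H\subseteq V_G$, which gives (c).

Next consider the delegated issues. In each play they are settled by the reports actually made in Phase 1. A mate who reports in both plays makes the same report. So there is one profile of peaks for the mates that is consistent with the Phase 1 reports of both plays. On delegated issues, $f(R)$ and $f(R')$ are obtained from this profile together with $p$ and $p'$, respectively. Since committees are closed under supersets, (2) holds.

*Case 2: $I$ is in Phase 2, at $H$.* Issues with no side contained in $H$ are settled identically at $R$ and $R'$. If $I$ is $\ell$'s question, so is $\{H,H^c\}$. Every other issue has a veto side $G\subseteq H$, and this $G$ satisfies (d). It also satisfies (c), because $k\in V_H\subseteq V_G$. ∎

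### 4.3 Multidimensional problems and lines

An issue that crosses another is thick and cannot be guarded. This gives a characterization with no assumption on the committees.

**Corollary 1.** *Suppose that every issue crosses another, as with separable preferences over at least two objects or on a grid of dimension at least two. An onto rule is OSP with respect to $\mathcal S$ if and only if it is strategy-proof and depends only on the preferences of one block.*

**Corollary 2.** *Let $A=\{1,\dots,m\}$ be a line, and let $f$ be onto and strategy-proof, with all issues thick. Then $f$ is OSP with respect to $\mathcal S$ if and only if there are a block $S$ and alternatives $a\le b$ such that:*

- *the issues separating alternatives in $\{a,\dots,b\}$ are delegated to $S$;*
- *each segment $\{1,\dots,x\}$ with $x<a$, and each segment $\{x,\dots,m\}$ with $x>b$, requires the consent of some set of agents.*

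**Proof.** $(\Rightarrow)$ Apply Theorem 1(i). By (a) and (b), the veto properties are the initial segments inside some $\{1,\dots,a-1\}$ and the final segments inside some $\{b+1,\dots,m\}$. These two sets, which may be empty, are disjoint and not complementary. Hence $a\le b$.

$(\Leftarrow)$ Let $V^-$ and $V^+$ be the consent sets of $\{1,\dots,a-1\}$ and $\{b+1,\dots,m\}$, taking $N$ for an empty segment. By (1), every other consent set in the statement contains $V^-$ or $V^+$. Winning coalitions for disjoint properties intersect.

If $a=b$, choose $\ell\in V^-\cap V^+$. If $a<b$, then $V^-\cap S$ and $V^+\cap S$ are winning for opposite sides of a delegated issue, and we choose $\ell$ in their intersection. Theorem 1(ii) applies. ∎

Corollary 2 covers every onto generalized median voter scheme on $[0,1]$ (Moulin, 1980), once it is restricted to a fine enough grid. Such a scheme has finitely many fixed ballots, including 0 and 1, and its committee changes only at these points. All issues are therefore thick on any grid that contains the fixed ballots and at least two points between consecutive ones.

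## 5 Obviously strategy-proof matching rules with respect to a partition

### 5.1 Priorities: Preliminaries

There is a finite set $M$ of objects, each available in one copy, and an outside option $\varnothing$ available to all. The alternatives are the matchings. Each agent cares only about its own assignment and may have any strict ranking of $M\cup\{\varnothing\}$. We write $xy$ for a preference under which $x$ is best, $y$ is second and $\varnothing$ is third. Similarly, $x$ denotes a preference under which only $x$ is acceptable.

Each object $x$ has a strict priority $\succ_x$ over $N$.

**Definition 3.** Priorities are *repetitive* if, whenever an object ranks three agents in some order, another object ranks those three agents in the same order.

This holds, for instance, if each priority is shared by two objects. It also holds with probability tending to one for independent uniformly random priorities as the number of objects grows, with $N$ fixed.

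### 5.2 Stable rules

A matching is *stable* if no agent prefers $\varnothing$ to its assignment, and no agent prefers an object that is unassigned or assigned to an agent with lower priority. Agent-proposing deferred acceptance (DA) is stable (Gale and Shapley, 1962) and strategy-proof (Dubins and Freedman, 1981). It is the only rule with both properties (Alcalde and Barberà, 1994).

Following Ergin (2002), three distinct agents form a *cycle* if $i\succ_xj\succ_xk\succ_yi$ for some objects $x$ and $y$. We call $j$ its *middle* agent.

**Theorem 2.** *Let priorities be repetitive. There is a stable rule that is OSP with respect to $\mathcal S$ if and only if the three agents of every cycle belong to one block. The "if" part holds for all priorities.*

Necessity rests on the following lemma, which is proved in the Appendix.

**Lemma 4.** *If priorities are repetitive and some cycle is not contained in a block, then DA has a gridlock.*

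**Proof of Theorem 2.** $(\Rightarrow)$ The rule is stable and strategy-proof, so it is DA. Apply Lemmas 4 and 1.

$(\Leftarrow)$ Number the agents in decreasing priority at some object. An *inversion* is a pair $(i,j)$ with $i<j$ such that some object ranks $j$ above $i$. It *spans* $t$ if $i\le t<j$. Cut the list of agents after each $t$ that no inversion spans, and call the resulting segments *tiers*. Every object ranks each tier above all later tiers.

We claim that a tier with at least three agents lies in one block. Let $t$ and $t+1$ belong to such a tier. If $(i,j)$ is an inversion and $i<h<j$, then $i,h,j$ form a cycle. So an inversion spanning $t$ with $j\ge i+2$ places $t$ and $t+1$ in one block.

Otherwise, $(t,t+1)$ is the only inversion spanning $t$. Let $t+1\succ_yt$. The tier contains $t+2$ or $t-1$.

- If it contains $t+2$, there is an inversion $(t+1,j)$. Then $t+1\succ_yt\succ_yj\succ_zt+1$ for some $z$.
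- If it contains $t-1$, there is an inversion $(i,t)$. Then $i\succ_yt+1\succ_yt\succ_zi$ for some $z$.

In both cases a cycle contains $t$ and $t+1$, which proves the claim.

DA can be computed tier by tier, because an agent never displaces a member of an earlier tier. Serve the tiers in order, making all answers public after each tier.

If a tier lies in one block, its members report their preferences simultaneously, and DA is applied to the remaining objects. Suppose that one member diverges and no mate does. Then the earlier history and the other reports in the tier coincide, and strategy-proofness gives the inequality in Lemma 2.

Any other tier has two members $i,j$, and we use the public procedure of Ashlagi and Gonczarowski (2018). Agent $i$ takes its favorite remaining option if this is $\varnothing$ or an object at which it outranks $j$, and then $j$ chooses. Otherwise $i$ passes, $j$ takes its favorite remaining option, and $i$ chooses from what is left. This yields the DA assignment.

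An agent who chooses gets its favorite available option. After a truthful pass, either $i$ gets its favorite, or $j$ takes that favorite and all the options that $i$ declined remain available. Lemma 2 applies. ∎

Every cycle lies within a tier. Hence, with repetitive priorities, the partitions compatible with stability are exactly the coarsenings of one partition: its blocks are the tiers with at least three agents, together with singletons.

### 5.3 Top trading cycles

A *submarket* is a pair of nonempty sets $N'\subseteq N$ and $M'\subseteq M$. In it, each object is *owned* by its highest-priority agent in $N'$.

In *top trading cycles* (TTC), each remaining agent points to its favorite remaining option and each remaining object points to its owner. An agent pointing to $\varnothing$ may leave, and the agents on a pointing cycle may leave with the objects they point to. These steps are repeated until nobody remains. The result does not depend on the order of the steps, and the rule is strategy-proof (see Pápai, 2000, and Abdulkadiroğlu and Sönmez, 2003). An agent keeps the objects it owns until it leaves. So it receives an option at least as good as each of them and as $\varnothing$.

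An owner in $(N',M')$ is *sheltered* if, at every object in $M'$, it has priority over all its outsiders in $N'$.

**Theorem 3.** *Let priorities be repetitive. TTC is OSP with respect to $\mathcal S$ if and only if every submarket with at least three owners has a sheltered owner. The "if" part holds for all priorities.*

For the finest partition, the condition says that there are never more than two owners. This is the dual ownership condition studied by Troyan (2019) and Mandal and Roy (2022).

**Proof of Theorem 3.** $(\Leftarrow)$ The game proceeds in rounds while agents and objects remain. All earlier answers become public at the start of each round.

*Rounds with at most two owners.* These rounds are public. One owner $i$ takes its favorite option and leaves if that option is $\varnothing$ or one of its own objects. Otherwise it passes, and the second owner $j$ names its favorite. If this is $\varnothing$ or one of $j$'s objects, $j$ leaves with it. If not, $i$ names its favorite and the two trade.

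Whoever names an option receives its favorite remaining option. An agent who passes truthfully ends up with an option at least as good as any it could have taken. So the inequality in Lemma 2 holds in these rounds.

*Rounds with at least three owners.* Let $\ell$ be a sheltered owner. We follow the chain of requests starting at $\ell$, as in the algorithm of Abdulkadiroğlu and Sönmez (1999). Keep a list of agents, initially $(\ell)$. The last agent on the list reports its whole preference, unless it has already done so, and points to its favorite remaining option.

- If that option is $\varnothing$, the agent leaves and is deleted from the list.
- If it is an object whose owner is on the list, a pointing cycle has closed. Its members trade, leave and are deleted.
- Otherwise, the owner of the object is appended to the list.

The round ends when the list is empty, which happens exactly when $\ell$ leaves. Each agent has a single information set in the round, so it learns only that it is being asked.

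These are valid steps of TTC. While $\ell$ is present, none of its outsiders owns an object. Hence every agent who reports belongs to $S^\ell$. Moreover, every agent who reports receives its assignment within the round.

Suppose that $k$ diverges at $(R,R')$ in this round and that no mate diverges. Any other agent who reports in this round in both plays makes the same report. So there is a profile $R''_{-k}$ consistent with the preceding history and with the reports of both plays in this round. The assignment of $k$ is the same at $(R_k,R''_{-k})$ as at $R$, and the same at $(R'_k,R''_{-k})$ as at $R'$. Strategy-proofness gives the inequality in Lemma 2.

$(\Rightarrow)$ Suppose that some submarket has at least three owners and none is sheltered. We construct a gridlock. Each agent not mentioned below has a single preference, with $\varnothing$ as its favorite.

*Case 1: some submarket has three owners who are not all in one block.* Call them $1,2,3$, and let $i$ own $a_i$. For $\{i,j,k\}=\{1,2,3\}$, let $E_i=\{a_ja_k,\ a_ka_j\}$.

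Given $i$, label the other two so that $k$ is an outsider of $i$. Fix the preference of $j$ with favorite $a_k$. If $k$'s favorite is $a_j$, then $j$ and $k$ trade and $i$ receives $\varnothing$. If $k$'s favorite is $a_i$, then $i$ receives its reported favorite. So the two elements of $E_i$ are linked, and $E$ is a gridlock.

*Case 2: in every submarket with at least three owners, all owners are in one block.* Choose three owners $1,2,3$ in the submarket with no sheltered owner, and let $S$ be their block. For each $i\in\{1,2,3\}$ there are an agent $o_i\notin S$ and an object $b_i$ with $o_i\succ_{b_i}i$. Let $O=\{o_1,o_2,o_3\}$.

From now on, ownership refers to the submarket $(\{1,2,3\}\cup O,\,M)$. Agents $1,2,3$ are still owners. By the case assumption, they own all the objects. Since priorities are repetitive, each of them owns at least two objects. Note that $i$ does not own $b_i$. Define

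$$E_i=\{b_i\}\cup\{ab_i\mid a\ne b_i\text{ and } i \text{ does not own } a\}\qquad(i=1,2,3).$$

For $o\in O$, let $E_o$ contain the preferences $x$ and $x'x$, for all distinct objects $x,x'$. Every object that $i$ does not own is the favorite of some preference in $E_i$.

To see that $E_i$ is connected, take $ab_i\in E_i$. Let $j$ own $a$, and let the third agent $k$ own an object $c\ne b_i$. Fix preferences for $j$ and $k$ with favorites $c$ and $a$, respectively, so that they trade.

- If all members of $O$ report $b_i$, one of them takes $b_i$. Agent $i$, reporting $ab_i$, receives $\varnothing$.
- If all members of $O$ report $a$, they leave empty-handed. Agent $i$, reporting $b_i$, receives $b_i$.

Thus $ab_i$ is linked to $b_i$.

To see that $E_o$ is connected, fix distinct objects $x,x'$, and let the other members of $O$ report $x'$. Through a three-way trade, agents $1,2,3$ can take any selection of one object from each of them. These agents are outsiders of $o$.

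- They can take $x$, and then $o$ does not receive $x$.
- They can take $x'$ and leave $x$, since each owns at least two objects. Then $o$ receives $x$ by reporting either $x$ or $x'x$.

Hence a preference with favorite $x$ is equal or linked to $x$, and it is linked to $x'x$. Since $x$ and $x'$ are arbitrary, $E_o$ is connected. So $E$ is a gridlock, and Lemma 1 completes the proof. ∎

## 6 Appendix: Proofs of Lemmas 3 and 4

**Proof of Lemma 3.** Let $\mathcal C$ be the common committee. The complements of the $H_t$ also form a chain with a common committee, and we may pass to that chain when convenient.

Suppose that each minimal winning coalition of $\mathcal C$ lies within a block. Then two of them lie in different blocks, and every winning coalition for the complements meets both. We may therefore assume that $\mathcal C$ has a minimal winning coalition $T$ that meets two blocks. If $T$ is the only minimal winning coalition, we are done. Suppose it is not.

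Among the minimal winning coalitions $T'\neq T$, choose one for which $T'\setminus T$ is minimal under inclusion. Pick $k\in T'\setminus T$ and $j\in T\setminus T'$. Pick $i\in T$ outside the block of $j$.

The *level* of an alternative is the number of properties $H_t$ that contain it. All four levels $0,1,2,3$ occur, and we fix one alternative at each. Fix the peaks of $(T\cup T')\setminus\{i,j,k\}$ at level 3, and the peaks of $N\setminus(T\cup T')$ at level 0. The level of the outcome is at least $t$ if and only if the agents with peaks of level at least $t$ form a winning coalition.

Consider the committee induced on $\{i,j,k\}$. By the choice of $T'$, a subset of $\{i,j\}$ wins only if it contains both agents. The coalitions $\{i,j\}$ and $\{i,k\}$ win. Denoting the level of an agent's peak by its name, the level of the outcome is therefore one of

$$\min\{i,\max\{j,k\}\},\qquad\operatorname{med}\{i,j,k\},\qquad\max\{k,\min\{i,j\}\}.$$

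At least one of $i$ and $j$ has no mate among the three agents. Call it $w$, and call the other two $u$ and $v$. Passing to complements exchanges $\min$ and $\max$, so only three formulas need to be considered:

$$(\alpha)\ \min\{u,\max\{v,w\}\},\qquad(\beta)\ \operatorname{med}\{u,v,w\},\qquad(\gamma)\ \min\{w,\max\{u,v\}\}.$$

For $(\alpha)$ and $(\beta)$, take $B_u=\{1,3\}$, $B_v=\{0,2\}$ and $B_w=\{0,3\}$. For $(\gamma)$, take $B_u=B_v=\{0,3\}$ and $B_w=\{1,3\}$. Table 1 lists profiles $(u,v,w)$ and the levels of their outcomes. In each row, the stated property contains the agent's true peak and the deviating outcome, but not the truthful outcome. In the rows for $u$ and $v$, the peak of the other of these two agents is unchanged.

**Table 1: Temptations for Lemma 3**

| Formula | Agent | Truthful | Deviating | Property |
|---|---|---|---|---|
| $\alpha,\beta$ | $u$ | $(1,0,0)\mapsto0$ | $(3,0,3)\mapsto3$ | $H_1$ |
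| $\alpha,\beta$ | $v$ | $(3,2,3)\mapsto3$ | $(3,0,0)\mapsto0$ | $H_3^c$ |
| $\alpha,\beta$ | $w$ | $(3,2,0)\mapsto2$ | $(1,0,3)\mapsto1$ | $H_2^c$ |
| $\gamma$ | $u$ | $(3,3,1)\mapsto1$ | $(0,3,3)\mapsto3$ | $H_3$ |
| $\gamma$ | $v$ | $(3,3,1)\mapsto1$ | $(3,0,3)\mapsto3$ | $H_3$ |
| $\gamma$ | $w$ | $(0,0,1)\mapsto0$ | $(3,3,3)\mapsto3$ | $H_1$ |

Each of the three agents has one peak tempted by the other. Remark 1 and Lemma 1 give a contradiction. ∎

**Proof of Lemma 4.** Let $1\succ_x2\succ_x3\succ_y1$ be a cycle not contained in a block. One of its agents, $w$, has no mate among the three. We claim that either $w$ is the middle agent of a cycle on these three agents, or $w$ is last among them at one object and first among them at another.

This is clear if $w=2$. If $w=3$, then either $3$ is first at $y$, or $2\succ_y3\succ_y1\succ_x2$. If $w=1$, then either $1$ is last at $y$, or $3\succ_y1\succ_y2\succ_x3$. This proves the claim.

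After renaming agents and objects, two cases remain. In both, every other agent has a single preference, with favorite $\varnothing$.

*Case A: $w=2$ and $1\succ_x2\succ_x3\succ_y1$.* Let $x'\ne x$ rank the three agents as $x$ does. Take

$$E_1=\{yx,\ yx'\},\qquad E_2=\{xx',\ x'x\},\qquad E_3=\{xy,\ x'y,\ x'x\}.$$

*Case B: $w=3$, $1\succ_x2\succ_x3$, and $3$ is first among the three at $y$.* Let $y'\ne y$ rank the three agents as $y$ does. Take

$$E_1=\{yx,\ y'x,\ y'y\},\qquad E_2=\{x,\ yx,\ y'x\},\qquad E_3=\{xy,\ xy'\}.$$

Table 2 lists profiles $(R_1,R_2,R_3)$ and the resulting DA assignments. These do not depend on the priority comparisons left unspecified. In each row, the agent strictly prefers, under its truthful preference, its assignment at the deviating profile. The preference of its only possible mate among the three is unchanged.

**Table 2: Links for Lemma 4**

| Case | Agent | Truthful | Deviating |
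|---|---|---|---|
| A | 1 | $(yx,xx',xy)\mapsto(x,x',y)$ | $(yx',x'x,xy)\mapsto(y,x',x)$ |
| A | 2 | $(yx,xx',xy)\mapsto(x,x',y)$ | $(yx',x'x,x'y)\mapsto(x',x,y)$ |
| A | 3 | $(yx,xx',xy)\mapsto(x,x',y)$ | $(yx,x'x,x'x)\mapsto(y,x',x)$ |
| A | 3 | $(yx,x'x,x'y)\mapsto(x,x',y)$ | $(yx,xx',x'x)\mapsto(y,x,x')$ |
| B | 1 | $(yx,x,xy)\mapsto(x,\varnothing,y)$ | $(y'y,x,xy')\mapsto(y,x,y')$ |
| B | 1 | $(y'x,x,xy')\mapsto(x,\varnothing,y')$ | $(y'y,x,xy)\mapsto(y',x,y)$ |
| B | 2 | $(yx,yx,xy)\mapsto(x,\varnothing,y)$ | $(yx,x,xy')\mapsto(y,x,y')$ |
| B | 2 | $(y'x,y'x,xy')\mapsto(x,\varnothing,y')$ | $(y'x,x,xy)\mapsto(y',x,y)$ |
| B | 3 | $(yx,x,xy)\mapsto(x,\varnothing,y)$ | $(y'x,yx,xy')\mapsto(y',y,x)$ |

These links connect each $E_i$, so $E$ is a gridlock. ∎
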